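\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\pa{\partial}
\newcommand\dbar{\bar{\partial}}
\newcommand\dbarb{\bar{\partial}_b}
\newcommand\bbC{\mathbb C}
\newcommand\spnc{\operatorname{Spin}_{\bbC}}
\newcommand\Spn{S\mspace{-10mu}/\mspace{2mu}}
\newcommand\CI{{\mathcal C}^{\infty}}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\tX{\widetilde{X}}
\newcommand\even{\mathrm{e}}
\newcommand\odd{\mathrm{o}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\coker{\operatorname{coker}}
\newcommand\dvg{\operatorname{div}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rind}{R-Ind}

\newtheorem{theorem}{Theorem}
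\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Atiyah-Weinstein conjecture\\ by energy estimates and excision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_0,X_1$ be compact $\spnc$-manifolds that are almost complex near their
strictly pseudoconvex boundaries. Suppose that the boundaries are identified by
a contact diffeomorphism and carry generalized Szeg\H o projectors
$\cS_0,\cS_1.$ Epstein settled the Atiyah-Weinstein conjecture by proving that
\[
\Rind(\cS_0,\cS_1)=\Ind(\eth^{\even}_{\tX_{01}})
-\Ind(\eth^{\even}_{X_0},\cR^{\even}_0)+\Ind(\eth^{\even}_{X_1},\cR^{\even}_1),
\]
where $\tX_{01}$ is the glued manifold and $\cR_k^{\even}$ is the modified
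$\dbar$-Neumann condition defined by $\cS_k.$ We give a short proof of this
theorem in its full generality, including the Fredholm property of the two
boundary value problems. The proof uses integration by parts, a parametrix for
one scalar operator in the ordinary Heisenberg calculus, and a cut and paste
argument.
\end{abstract}

\section*{Introduction}

Let $Y$ be a compact, co-oriented contact manifold. Two generalized Szeg\H o
projectors on $Y$ have a relative index, an integer that is not determined by
their symbols. Atiyah and Weinstein conjectured that, for projectors arising
from two Stein fillings of $Y,$ it is the index of a Dirac operator on the
closed manifold obtained by gluing the fillings together. In~\cite{EpIII}
Epstein proved a much more general formula. The fillings are $\spnc$-manifolds,
almost complex only near $Y,$ and the projectors need not be related to them.
The formula then has two further terms, which are the indices of subelliptic
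boundary value problems on the fillings.

The purpose of this paper is to prove Epstein's formula by simpler means. The
argument comes from three observations.
\begin{enumerate}
\item The Dirac operator with the $\dbar$-Neumann condition acts on a Hilbert
space $W$ that does not depend on the complex structure in the contact planes.
Deformations of the geometry therefore give norm continuous families of
operators.
\item On the range of a Szeg\H o projector, the Cauchy-Riemann equation in the
normal direction is, up to a bounded term, an evolution equation
$\pa_tu+Au=0$ with $A$ positive. On the complement of the range, $\dbarb$
controls all derivatives along the contact planes. Together with the
Morrey-Kohn identity, these two facts give the Fredholm property.
\item Once the boundary value problems are known to be Fredholm, the gluing
formula is an instance of excision.
\end{enumerate}

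We briefly describe the earlier work. The conjecture began as a question about
the index of the Fourier integral operator that quantizes a contact
transformation of co-sphere bundles; Weinstein formulated it for strictly
pseudoconvex fillings in~\cite{Weinstein}. Epstein and Melrose~\cite{EM}
treated contact self maps, and Leichtnam, Nest and Tsygan~\cite{LNT} treated
co-sphere bundles. The first of these results has recently been extended to
families~\cite{DGMR}.

Epstein's proof~\cite{EpIII}, which builds on~\cite{EpI,EpII}, computes two
terms of the symbol of the Calderon projector and inverts a matrix of model
operators in the extended Heisenberg calculus. It then develops a theory of
tame Fredholm pairs, with a trace formula, in order to reduce the problem to
Bojarski's theorem. None of these steps appears below. A second proof was given
by Boutet de Monvel, Leichtnam, Tang and Weinstein~\cite{BLTW}, for complex
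fillings and their classical Szeg\H o projectors. It uses Toeplitz Fourier
integral operators, an asymptotic equivariant index, contact embeddings into
spheres and K-theory, and does not involve the boundary value problems of the
general formula. We use none of these tools either.

Much of what we do use is borrowed. The boundary conditions, the glued manifold,
and the plan of passing through a deformation and an Agranovich-Dynin formula
are Epstein's. The basic estimate is that of Morrey and Kohn,
see~\cite{FK,Hormander}, written for an almost complex structure. That it
controls the derivatives along the contact planes is familiar from~\cite{GS}.
Baum, Douglas and Taylor~\cite{BDT} compared the $\dbar$-Neumann problem for the
Dirac operator with the Szeg\H o projector in K-homology. The excision argument
is a form of the relative index theorem of Gromov and Lawson~\cite{GL}, proved
with a rotation as in~\cite{Bunke}; Epstein applied that theorem to related
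questions in~\cite{EpCob}. Our contribution is the direct treatment of the
boundary value problem in Sections~\ref{s.collar}--\ref{s.AD}. We do not
reprove the higher norm estimates or the trace formula of~\cite{EpIII}, which
are not needed here.

\section{Outline of Results}\label{s.outline}

Let $X$ be a compact $\spnc$-manifold of dimension $2n\geq 4,$ with boundary $Y$
and spinor bundle $\Spn=\Spn^{\even}\oplus\Spn^{\odd}.$ We assume that near $Y$
the $\spnc$-structure is defined by an almost complex structure $J$ and a
Hermitian metric $g.$ There $\Spn=\bigoplus_q\Lambda^{0,q},$ and we write $u^q$
for the part of degree $q$ of a spinor $u.$ The Dirac operator $\eth$ is
elliptic, formally self adjoint and reverses parity. Near $Y$ it differs from
$\dbar+\dbar^*$ by a bundle endomorphism. Its term of order zero plays no role.

Set $H=TY\cap JTY.$ We co-orient $H$ by calling $V\in TY$ positive if $JV$
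points into $X,$ and we let $\theta$ be a positive one-form with kernel $H.$ A
complex structure $j$ on $H$ is \emph{compatible} if
\[
d\theta(jV,jV')=d\theta(V,V')\quad\text{and}\quad d\theta(V,jV)>0
\qquad\text{for }V,V'\in H,\ V\neq0.
\]
This condition does not depend on the choice of $\theta.$ We say that $(X,J,g)$
is a \emph{strictly pseudoconvex $\spnc$-manifold} if $J|_H$ is compatible; $H$
is then a contact structure. The normalized manifolds of~\cite{EpIII} are of
this kind. We do not need to normalize the metric.

Let $\rho$ be a defining function for $Y.$ We denote by
$\cN=\cN^{\even}\oplus\cN^{\odd}$ the space of smooth spinors satisfying the
$\dbar$-Neumann condition
\[
\dbar\rho\rfloor u=0\quad\text{on }Y.
\]
A generalized Szeg\H o projector $\cS$ on $Y$ (Definition~\ref{d.szego})
determines the modified condition $\cR^{\even}$ on even spinors:
\begin{equation}\label{e.bc}
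u\in\cN^{\even}\quad\text{and}\quad \cS(u^0|_Y)=0.
\end{equation}
In Theorem~\ref{t.fred} we show that the $L^2$ graph closure of $\eth$ on the
spinors~\eqref{e.bc} is a Fredholm operator. Its index is denoted by
$\Ind(\eth^{\even},\cR^{\even}).$ In Theorem~\ref{t.AD} we show that replacing
$\cS$ by $\cS'$ adds to this index the relative index
\begin{equation}\label{e.rind}
\Rind(\cS,\cS')=\Ind\big(\cS':\range\cS\longrightarrow\range\cS'\big),
\end{equation}
where the ranges are taken in $L^2(Y).$ The main result, Theorem~\ref{t.main},
is the formula displayed in the abstract. The last two sections treat vector
bundle coefficients and complex fillings. Two standard lemmas are proved in
the appendix.

We write $\|\cdot\|$ for the norm of $L^2(X)$ and $\|\cdot\|_Y$ for that of
$L^2(Y).$ The spaces $H^s$ are the ordinary Sobolev spaces. The notation
$a\lesssim b$ means that $a\leq Cb,$ with $C$ independent of the function being
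estimated.

\section{Generalized Szeg\H o projectors}\label{s.szego}

Fix $\theta,$ let $T$ be its Reeb vector field, and set $Z=-iT.$ For sections
$V,V'$ of $\bbC H=H\otimes\bbC$ we have
\begin{equation}\label{e.bracket}
[V,V']=-i\,d\theta(V,V')\,Z\quad\text{modulo }\bbC H.
\end{equation}
A compatible $j$ splits $\bbC H$ as $H^{1,0}\oplus H^{0,1}.$ The form $d\theta$
vanishes on $H^{0,1}\times H^{0,1},$ and the Levi form
$\ell(L,L')=-i\,d\theta(L,\bar L')$ is a Hermitian metric on $H^{1,0}.$ Let
$\pa_bf$ and $\dbarb f$ be the restrictions of $df$ to $H^{1,0}$ and $H^{0,1},$
measured with $\ell,$ and put
\[
\|f\|_{Y,1}^2=\|f\|_Y^2+\|\pa_bf\|_Y^2+\|\dbarb f\|_Y^2.
\]
Up to equivalence this norm depends neither on $j$ nor on the smooth density
used on $Y.$ In a local $\ell$-orthonormal frame,
$\pa_b^*\pa_b-\dbarb^*\dbarb$ equals $\sum_k[L_k,\bar L_k],$ up to derivatives
along $H$ and terms of order zero. Hence~\eqref{e.bracket} gives
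\begin{equation}\label{e.tang}
\|\pa_bf\|_Y^2-\|\dbarb f\|_Y^2=(n-1)\Re\langle Zf,f\rangle_Y
+O(\|f\|_{Y,1}\|f\|_Y).
\end{equation}
We also need the classical subelliptic estimate, see~\cite[\S5.4]{FK}:
\begin{equation}\label{e.half}
\|f\|_{H^{1/2}(Y)}\lesssim\|f\|_{Y,1}.
\end{equation}

Generalized Szeg\H o projectors are defined in terms of the Heisenberg calculus
$\Psi^*_H(Y),$ see~\cite{BG,Taylor,Ponge}. We use the following standard
properties.
\begin{itemize}
\item[(H1)] $\Psi_H^*(Y)$ is a filtered algebra of operators on $\CI(Y),$ closed
under adjoints and invariant under contact diffeomorphisms. Sections of
$\bbC H$ have order $1,$ and $Z$ has order $2.$ Operators of order $0$ are
bounded on $L^2,$ and operators of order $-2N$ map $L^2$ boundedly to $H^N.$
\item[(H2)] The principal symbol of $P\in\Psi_H^k$ at $y\in Y$ defines an
operator $\pi(P)$ in each nontrivial irreducible unitary representation $\pi$ of
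the Heisenberg group at $y.$ These operators respect products and adjoints. If
they all vanish, for every $y,$ then $P\in\Psi_H^{k-1}.$
\item[(H3)] If $P=P^*$ and every $\pi(P)$ is injective on smooth vectors, then
$P$ has a two-sided inverse in $\Psi_H^{-k}$ modulo smoothing operators. This is
the Rockland criterion, see~\cite{CGGP} and~\cite[\S3.3]{Ponge}.
\end{itemize}
Up to dilation, the representations in (H2) are the nontrivial characters and
the two Schr\"odinger representations $\pi_\pm,$ with $\pi_\pm(Z)=\pm1.$
By~\eqref{e.bracket} the $\pi_+(\bar L_k)$ are annihilation operators. Their
common null space is a line, the \emph{vacuum} of $j.$ In $\pi_-$ and in the
characters the $\bar L_k$ have no common null vector.

\begin{definition}\label{d.szego}
A \emph{generalized Szeg\H o projector of type $j$} is an idempotent
$\cS\in\Psi^0_H(Y),$ self adjoint for some smooth density, with the following
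symbol at every point: $\pi_+(\cS)$ is the orthogonal projection onto the vacuum
of $j,$ and $\pi(\cS)=0$ for $\pi_-$ and for the characters.
\end{definition}

Projectors of every compatible type exist, and for any two projectors the map
in~\eqref{e.rind} is Fredholm. These facts are from~\cite{EM}; see
also~\cite[\S3]{CR}. The next lemma contains everything else that we take from
the calculus. We write $\cS^\perp=\Id-\cS.$

\begin{lemma}\label{l.szego}
Let $\cS$ be a generalized Szeg\H o projector of type $j,$ and give $Y$ a
density for which it is self adjoint.
\begin{itemize}
\item[\rm(a)] The operators $\dbarb\cS$ and $[Z,\cS]$ are bounded on $L^2.$
\item[\rm(b)] $\|\cS^\perp f\|_{Y,1}\lesssim\|\dbarb f\|_Y+\|f\|_Y$ for
$f\in\CI(Y).$
\item[\rm(c)] There is a self adjoint operator $A\geq1$ on $\range\cS$ with
$\Dom A^N\subset H^N(Y)$ for all $N$ and $\bigcap_N\Dom A^N=\cS\,\CI(Y).$ For
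$f\in\cS\,\CI(Y)$ it satisfies
\[
\|Zf-Af\|_Y\lesssim\|f\|_Y,\qquad \|f\|_{Y,1}\lesssim\|A^{1/2}f\|_Y.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The principal symbol of $\dbarb\cS$ vanishes, so this operator has order
$0.$ In Darboux coordinates for $\theta$ we have $T=\pa_{y_0},$ and the standard
frame of $H$ has coefficients independent of $y_0.$ Taking the commutator with
$T$ therefore differentiates a full symbol in the base variable $y_0,$ which
preserves its order.

(b) The operator
\[
B=\tfrac12\,\cS(Z+Z^*)\cS+\cS^\perp\dbarb^*\dbarb\cS^\perp\in\Psi_H^2(Y)
\]
is formally self adjoint and commutes with $\cS.$ In each of our representations
$\pi(B)=\pi(\cS)+\sum_k\pi(\bar L_k)^*\pi(\bar L_k),$ which is injective. So $B$
has a parametrix $G\in\Psi_H^{-2},$ and
\[
\cS^\perp f=G\cS^\perp\dbarb^*\big(\dbarb f-\dbarb\cS f\big)+Rf,
\]
with $R$ smoothing. Since $G\cS^\perp\dbarb^*$ has order $-1,$ (b) follows from
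(a).

(c) As in elliptic theory, the existence of $G$ implies that $B$ is essentially
self adjoint on $\CI(Y)$ and that $\CI(Y)\subset\Dom B^N\subset H^N(Y).$ Let
$f\in\cS\,\CI(Y).$ Then
\[
Zf-Bf=[Z,\cS]f+\tfrac12\cS(Z-Z^*)f,
\]
and $Z-Z^*$ is multiplication by a function. Thus
$\|Zf-Bf\|_Y\lesssim\|f\|_Y.$ By~\eqref{e.tang} and (a),
\[
(n-1)\langle Bf,f\rangle_Y=(n-1)\Re\langle Zf,f\rangle_Y
\geq\tfrac12\|f\|_{Y,1}^2-C\|f\|_Y^2.
\]
We take for $A$ the restriction of $B+\kappa$ to $\range\cS,$ with $\kappa$ a
large constant.
\end{proof}

\section{Estimates in a collar}\label{s.collar}

Since $JT$ points into $X,$ we can choose a collar $Y\times[0,1]\subset X,$ on
which $J$ is defined, whose coordinate $t$ vanishes on $Y$ and satisfies
\begin{equation}\label{e.collar}
JT=\pa_t\quad\text{along }Y.
\end{equation}
This can be done for any choice of $\theta.$ Along $Y$ the field $\pa_t+Z$ is
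then of type $(0,1).$ We extend $t$ to a smooth function that is positive off
$Y,$ and fix a cutoff $\chi(t)$ equal to $1$ on $[0,\frac12]$ and supported in
$[0,1).$ We write $u(t)$ for the restriction of $u$ to $Y\times\{t\},$ and let
operators on $Y$ act on each slice.

For a compatible $j,$ not necessarily equal to $J|_H,$ define
\begin{align*}
\|u\|_j^2&=\|u\|^2+\|tu\|_{H^1(X)}^2
+\int_0^1\big(\|(\pa_t+Z)u\|_Y^2+\|\dbarb u\|_Y^2\big)\,dt,\\
\|u\|_W^2&=\|u\|_j^2+\int_0^1\|\pa_bu\|_Y^2\,dt.
\end{align*}
Let $\cV_j$ be the space of complex vector fields on $X$ whose values along $Y$
lie in $H^{0,1}\oplus\bbC(\pa_t+Z).$ Define $\cV$ in the same way, using
$\bbC H\oplus\bbC(\pa_t+Z).$ A field that vanishes on $Y$ is $t$ times a smooth
field. Hence $\|Vu\|\lesssim\|u\|_j$ for $V\in\cV_j,$ and
$\|Vu\|\lesssim\|u\|_W$ for $V\in\cV.$ Conversely, each norm is bounded by
$\|u\|$ and finitely many terms of the corresponding kind. In particular, up to
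equivalence, \emph{the norm $\|\cdot\|_W$ does not depend on $j.$}
Multiplication by a smooth function is bounded in both norms. So the norms, and
the next lemma, extend to sections of vector bundles by means of local frames.

\begin{lemma}\label{l.W}
Let $u\in\CI(X).$
\begin{itemize}
\item[\rm(a)] If $u(1)=0,$ then
\[
\sup_{0\le t\le1}\|u(t)\|_Y^2\lesssim
\int_0^1\big(\|(\pa_t+Z)u\|_Y^2+\|u\|_{Y,1}^2\big)\,dt.
\]
Hence, for every $u,$ we have $\|u(t)\|_Y\lesssim\|u\|_W$ uniformly in
$t\in[0,\frac12].$
\item[\rm(b)] $\|u\|_W\lesssim\|u\|_j+\|u(0)\|_Y.$
\item[\rm(c)] If $u(0)=0,$ then $\|u\|_{H^1(X)}\lesssim\|u\|_j.$
\item[\rm(d)] Sets bounded in $\|\cdot\|_W$ are precompact in $L^2(X).$
\end{itemize}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{e.ddt}
\frac{d}{dt}\|u\|_Y^2=2\Re\langle(\pa_t+Z)u,u\rangle_Y-2\Re\langle Zu,u\rangle_Y.
\end{equation}
By~\eqref{e.tang} the last term is $O(\|u\|_{Y,1}^2),$ and integration gives the
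first part of (a). For the second part apply this to $\chi u.$

In (b) we may also replace $u$ by $\chi u.$ Integrating~\eqref{e.ddt} gives
\[
\int_0^1\Re\langle Zu,u\rangle_Y\,dt=\tfrac12\|u(0)\|_Y^2+O(\|u\|_j\|u\|).
\]
Inserting this in the integral of~\eqref{e.tang}, we find that
$\|u\|_W^2\lesssim\|u\|_j^2+\|u(0)\|_Y^2+\|u\|_W\|u\|,$ which implies (b).

No nonzero real covector annihilates all the fields in $\cV_j.$ Thus (c) is
G\aa rding's inequality for functions that vanish on the boundary.

By (a), the integral of $|u|^2$ over $\{t\leq\epsilon\}$ is at most
$C\epsilon\|u\|_W^2.$ On $\{t\geq\epsilon\}$ the norm $\|\cdot\|_W$ controls the
$H^1$-norm, so (d) follows from Rellich's theorem.
\end{proof}

The following proposition is our link between a Szeg\H o projector and the
interior of $X.$ A nearly holomorphic function has boundary values nearly in
$\range\cS,$ and every element of $\range\cS$ has a nearly holomorphic
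extension.

\begin{proposition}\label{p.ext}
Let $\cS$ be a generalized Szeg\H o projector of type $j.$
\begin{itemize}
\item[\rm(a)] $\|\cS^\perp u(0)\|_Y\lesssim\|u\|_j$ for $u\in\CI(X).$
\item[\rm(b)] The operator $\cE f=\chi(t)e^{-tA}\cS f$ maps $\CI(Y)$ to $\CI(X),$
and
\[
\cE f|_Y=\cS f,\qquad \|\cE f\|_j\lesssim\|f\|_{H^{-1/2}(Y)},\qquad
\|\cE f\|_W\lesssim\|f\|_Y.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) We may replace $u$ by $\chi u.$ We have
\[
(\pa_t+Z)\cS^\perp u=\cS^\perp(\pa_t+Z)u-[Z,\cS]u.
\]
Apply Lemma~\ref{l.W}(a) to $\cS^\perp u,$ and use parts (a) and (b) of
Lemma~\ref{l.szego}.

(b) Put $u(t)=e^{-tA}\cS f.$ This is a smooth function of $t\geq0$ with values in
each $\Dom A^N,$ so it is smooth on the collar. Since $u=\cS u$ and
$\pa_tu=-Au,$ Lemma~\ref{l.szego} gives, on each slice,
\[
\|(\pa_t+Z)u\|_Y+\|\dbarb u\|_Y\lesssim\|u\|_Y,\qquad
\|\pa_tu\|_Y+\|Zu\|_Y+\|u\|_{Y,1}\lesssim\|Au\|_Y.
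\]
By the spectral theorem,
\[
\|\cE f\|_j^2\lesssim\int_0^\infty\big(\|u\|_Y^2+t^2\|Au\|_Y^2\big)\,dt
=\tfrac34\|A^{-1/2}\cS f\|_Y^2.
\]
For $h\in\cS\,\CI(Y),$ the estimate~\eqref{e.half} and Lemma~\ref{l.szego}(c) give
$\|h\|_{H^{1/2}}\lesssim\|A^{1/2}h\|_Y.$ By duality
$\|A^{-1/2}\cS f\|_Y\lesssim\|f\|_{H^{-1/2}},$ which proves the first estimate.
The second follows from it and Lemma~\ref{l.W}(b).
\end{proof}

\section{The basic estimate}\label{s.basic}

In this section $j=J|_H.$ Near a point of $Y$ choose a unitary frame
$L_1,\dots,L_n$ of $T^{1,0}X$ such that $L_1,\dots,L_{n-1}$ lie in $H^{1,0}$
along $Y.$ Then
\begin{equation}\label{e.frame}
\bar L_1,\dots,\bar L_n\in\cV_j,\qquad L_1,\dots,L_{n-1}\in\cV.
\end{equation}
Let $\bar\omega^k$ be the coframe dual to $\bar L_k,$ and trivialize $\Spn$ by
the orthonormal frame $\bar\omega^I.$ Exterior multiplication by $\bar\omega^k$
is a constant matrix $\epsilon_k,$ with adjoint $\iota_k.$ Up to a term of order
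zero, $\eth$ equals
\begin{equation}\label{e.local}
D=\sum_{k=1}^n(\epsilon_k\bar L_k-\iota_kL_k).
\end{equation}
The $\dbar$-Neumann condition says that $\iota_nu=0$ on $Y.$
From~\eqref{e.frame}, \eqref{e.local} and Lemma~\ref{l.W}(c) we read off that
\begin{align}
\|\iota_nu\|_{H^1}+\|\eth u\|&\lesssim\|u\|_W
&&\text{for }u\in\cN,\label{e.bdd}\\
\|\eth u\|&\lesssim\|u\|_j
&&\text{for $u$ of degree $0$ supported in the collar.}\label{e.deg0}
\end{align}
The first term in~\eqref{e.bdd} refers to spinors supported in the domain of the
frame.

\begin{proposition}\label{p.basic}
For $u\in\cN,$
\begin{equation}\label{e.MK}
\|u\|_j^2+\sum_{q>0}\|u^q\|_Y^2\lesssim\|\eth u\|^2+\|u\|_W\|u\|.
\end{equation}
Consequently
\begin{equation}\label{e.MK2}
\|u\|_W\lesssim\|\eth u\|+\|u^0\|_Y+\|u\|.
\end{equation}
\end{proposition}

\begin{proof}
The second estimate follows from the first and Lemma~\ref{l.W}(b). Since $\eth$
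is elliptic and $tu$ vanishes on $Y,$ G\aa rding's inequality gives
$\|tu\|_{H^1}\lesssim\|\eth u\|+\|u\|.$ Using a partition of unity, it is
therefore enough to take $u$ supported in the domain of a frame as above, and to
bound $\sum_k\|\bar L_ku\|^2+\sum_{q>0}\|u^q\|_Y^2$ by a multiple of
$\|Du\|^2+\|u\|_W\|u\|.$ We write $\equiv$ for equality modulo
$O(\|u\|_W\|u\|).$

For complex vector fields $V,V'$ set
\[
\beta(V,V';f,h)=\langle Vf,\bar V'h\rangle-\langle V'f,\bar Vh\rangle.
\]
Put $u_k=\iota_ku$ and $u_{kl}=\iota_k\iota_lu.$ The relations
$\iota_l\epsilon_k+\epsilon_k\iota_l=\delta_{kl}$ and
$\iota_k\iota_l=-\iota_l\iota_k$ give the algebraic identity
\begin{equation}\label{e.alg}
\|Du\|^2=\sum_k\|\bar L_ku\|^2+\sum_{k,l}\beta(L_k,\bar L_l;u_k,u_l)
-2\Re\sum_{k<l}\beta(\bar L_k,\bar L_l;u,u_{kl}).
\end{equation}
If $\mathbf n$ is the outer unit conormal, then integration by parts gives
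\begin{multline}\label{e.parts}
\beta(V,V';f,h)=\big\langle\big([V,V']+(\dvg V)V'-(\dvg V')V\big)f,h\big\rangle\\
+\big\langle\big(\mathbf n(V')V-\mathbf n(V)V'\big)f,h\big\rangle_Y.
\end{multline}
The vector field in the boundary term is tangent to $Y.$

Consider a term $\beta$ in~\eqref{e.alg} in which $k$ or $l$ equals $n.$ One of
$f,h$ vanishes on $Y,$ so the boundary term in~\eqref{e.parts} is zero.
By~\eqref{e.bdd} that same argument has $H^1$-norm $O(\|u\|_W).$ We leave the
derivative on it if it is $f,$ and integrate by parts once more if it is $h.$ In
both cases $\beta\equiv0.$

In the remaining terms $V$ and $V'$ lie in $\bbC H$ along $Y.$ The boundary term
is again zero, and the divergence terms are $\equiv0.$ Since $\pa_t+Z\in\cV,$
formula~\eqref{e.bracket} shows that $[V,V']-i\,d\theta(V,V')\pa_t\in\cV.$ Here
the function $d\theta(V,V')$ is extended from $Y$ to be independent of $t.$ Thus
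\[
\beta(V,V';f,h)\equiv\langle i\,d\theta(V,V')\,\pa_tf,h\rangle.
\]
Compatibility gives $d\theta(\bar L_k,\bar L_l)=0,$ so the last sum
in~\eqref{e.alg} is $\equiv0.$ The matrix $\ell_{kl}=-i\,d\theta(L_k,\bar L_l),$
$k,l<n,$ is Hermitian and positive definite. Taking real parts and integrating
in $t,$ we obtain
\begin{align*}
\|Du\|^2&\equiv\sum_k\|\bar L_ku\|^2-\Re\sum_{k,l<n}\langle\ell_{kl}\pa_tu_k,u_l\rangle\\
&\equiv\sum_k\|\bar L_ku\|^2+\frac12\sum_{k,l<n}\langle\ell_{kl}u_k,u_l\rangle_Y,
\end{align*}
where the density on $Y$ is the one induced by $dt$ and the volume form. As
$u_n=0$ on $Y,$ we have $\sum_{k<n}|u_k|^2=\sum_qq\,|u^q|^2$ there. This
proves~\eqref{e.MK}.
\end{proof}

\section{The Fredholm property}\label{s.fred}

Let $W\subset L^2(X;\Spn^{\even})$ be the completion of $\cN^{\even}$ in the norm
$\|\cdot\|_W.$ Its inclusion in $L^2$ is compact. The maps
\[
\eth:W\to L^2(X;\Spn^{\odd}),\qquad \gamma:W\to L^2(Y),\quad\gamma u=u^0|_Y,
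\]
are bounded, and the estimates above extend to $W$ by continuity. For a
generalized Szeg\H o projector $\cS$ of any type, set
\[
W_{\cS}=\{u\in W:\ \cS\gamma u=0\}.
\]
We regard $\cE f$ as a spinor of degree $0.$ By Proposition~\ref{p.ext}(b), the
map $\cE:L^2(Y)\to W$ is bounded, with $\gamma\cE=\cS$ and $\cE\cS=\cE.$ So
$\cS\gamma$ maps $W$ onto $\range\cS,$ and $\Id-\cE\gamma$ is a bounded
projection of $W$ onto $W_{\cS}$ that preserves $\cN^{\even}.$ In particular
\emph{the smooth spinors~\eqref{e.bc} are dense in $W_{\cS}.$}

We begin with projectors that are adapted to $J.$

\begin{proposition}\label{p.adapted}
If $\cS$ has type $j=J|_H,$ then $\eth:W_{\cS}\to L^2(X;\Spn^{\odd})$ is
Fredholm.
\end{proposition}

\begin{proof}
Propositions~\ref{p.ext}(a) and~\ref{p.basic} give
\begin{equation}\label{e.perp}
\|\cS^\perp\gamma u\|_Y^2\lesssim\|\eth u\|^2+\|u\|_W\|u\|
\qquad\text{for }u\in W.
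\end{equation}
On $W_{\cS}$ we have $\gamma u=\cS^\perp\gamma u,$ so~\eqref{e.MK2}
and~\eqref{e.perp} imply that $\|u\|_W\lesssim\|\eth u\|+\|u\|.$ As $W\to L^2$ is
compact, the null space is finite dimensional and the range is closed.

Let $v\in L^2(X;\Spn^{\odd})$ be orthogonal to the range. By~\eqref{e.deg0} and
Proposition~\ref{p.ext}(b),
\[
|\langle\eth\cE f,v\rangle|\lesssim\|f\|_{H^{-1/2}}\|v\|.
\]
Hence $\langle\eth\cE f,v\rangle=\langle f,h\rangle_Y$ for some
$h\in H^{1/2}(Y)$ with $\|h\|_{H^{1/2}}\lesssim\|v\|.$ For $u\in\cN^{\even}$ we
have $u-\cE\gamma u\in W_{\cS},$ and therefore
\[
\langle\eth u,v\rangle=\langle\gamma u,h\rangle_Y.
\]
Green's formula reads
\begin{equation}\label{e.green}
\langle\eth u,w\rangle-\langle u,\eth w\rangle=\langle\nu u,w\rangle_Y,
\end{equation}
where $\nu,$ the symbol of $\eth$ in the normal direction, is an invertible
bundle map. Regard $h$ as a spinor of degree $0,$ and extend $(\nu^*)^{-1}h$ to
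an odd spinor $w\in H^1(X)$ with $\|w\|_{H^1}\lesssim\|v\|.$ Then
\[
\langle\eth u,v-w\rangle=-\langle u,\eth w\rangle
\qquad\text{for all }u\in\cN^{\even}.
\]
By Lemma~\ref{l.ws} in the appendix there are $v_m\in\cN^{\odd}$ with
$v_m\to v-w$ and $\eth v_m\to-\eth w$ in $L^2.$ Odd spinors have no part of
degree $0,$ so~\eqref{e.MK2} gives
\[
\limsup_m\|v_m\|_W\lesssim\|\eth w\|+\|v-w\|\lesssim\|v\|.
\]
By Lemma~\ref{l.W}(d) and Rellich's theorem, the unit ball in the orthogonal
complement of the range is precompact. This space is therefore finite
dimensional.
\end{proof}

Let $K$ be the null space of $\eth$ in $W.$ It serves as a Hardy space for $X,$
and all the boundary conditions can be compared on it.

\begin{theorem}\label{t.fred}
Let $(X,J,g)$ be a strictly pseudoconvex $\spnc$-manifold and $\cS$ a
generalized Szeg\H o projector of any type. The graph closure of
$(\eth^{\even},\cR^{\even})$ has domain $W_{\cS}$ and is Fredholm. Its index is
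\begin{equation}\label{e.indK}
\Ind(\eth^{\even},\cR^{\even})
=\Ind(\cS\gamma:K\to\range\cS)-\dim\coker(\eth:W\to L^2).
\end{equation}
If $\cS_J$ has type $J|_H$ and defines the condition $\cR_J^{\even},$ then
\begin{equation}\label{e.AD0}
\Ind(\eth^{\even},\cR^{\even})-\Ind(\eth^{\even},\cR_J^{\even})=\Rind(\cS_J,\cS).
\end{equation}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{l.pair} to $(\eth,\cS\gamma):W\to L^2\oplus\range\cS,$ taking
the two components in both orders. Since $\cS\gamma$ is onto, it shows that the
following conditions are equivalent:
\begin{itemize}
\item[(i)] $\eth:W_{\cS}\to L^2$ is Fredholm;
\item[(ii)] $\eth W$ has finite codimension and $\cS\gamma:K\to\range\cS$ is
Fredholm.
\end{itemize}
It also shows that the index in (i) is then the right hand side
of~\eqref{e.indK}.

By Proposition~\ref{p.adapted} these conditions hold for $\cS_J.$
By~\eqref{e.perp} we have $\|\cS_J^\perp\gamma u\|_Y^2\lesssim\|u\|_W\|u\|$ on
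$K,$ so $\cS_J^\perp\gamma$ is compact on $K.$ Thus, up to a compact operator,
$\cS\gamma|_K$ is the composition of the Fredholm maps
\[
K\xrightarrow{\ \cS_J\gamma\ }\range\cS_J\xrightarrow{\ \cS\ }\range\cS.
\]
This proves (ii) for $\cS,$ with
$\Ind(\cS\gamma|_K)=\Ind(\cS_J\gamma|_K)+\Rind(\cS_J,\cS).$

It remains to identify the domain. By (i), $\|u\|_W\lesssim\|\eth u\|$ on a
closed complement of the null space in $W_{\cS},$ and on the null space all norms
are equivalent. So the norm of $W_{\cS}$ is equivalent to the graph norm. Since
the spinors~\eqref{e.bc} are dense in $W_{\cS},$ this space is the domain of the
graph closure.
\end{proof}

A term of order zero is a compact operator from $W$ to $L^2.$ The index is
therefore the same for all operators with the principal symbol of $\eth.$

\section{The Agranovich-Dynin formula}\label{s.AD}

By a \emph{deformation} of $(X,J,g)$ we mean a smooth family $(J_s,g_s),$
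$s\in[0,1],$ of strictly pseudoconvex structures that starts at $(J,g)$ and is
constant outside a compact subset of $Y\times[0,1).$ We require that each $J_s$
induces the contact structure $H$ and satisfies~\eqref{e.collar}. The spinor
bundle $\Spn_s$ is $\bigoplus_q\Lambda^{0,q}_{J_s}$ on the collar and is unchanged
elsewhere. We let $\eth_s$ be a smooth family of Dirac operators for these
structures. The \emph{product structure of type $j$} is given by
\[
J|_H=j,\qquad JT=\pa_t,\qquad g=dt^2+\theta^2+d\theta(\cdot,j\cdot).
\]

\begin{lemma}\label{l.flat}
For any compatible $j,$ the structure $(J,g)$ can be deformed to one that agrees
near $Y$ with the product structure of type $j.$
\end{lemma}

\begin{proof}
Choose a smooth $\varphi:[0,1]\to[0,1]$ that equals $0$ near $0$ and equals $t$
near $1.$ Replace the value of $(J,g)$ at $(y,t)$ by its value at
$(y,(1-s)t+s\varphi(t)).$ At $s=1$ the structure is independent of $t$ on an
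interval $[0,\delta].$

The compatible complex structures on $H$ form a contractible space, and the
Hermitian metrics for a given $J$ form a convex set. So there is a smooth path
$(J^r,g^r),$ $r\in[0,1],$ of $t$-independent strictly pseudoconvex structures,
with $J^rH=H$ and $J^rT=\pa_t,$ from this structure to the product structure.
Now use $r=s\chi(t/\delta)$ on $Y\times[0,\delta].$
\end{proof}

\begin{proposition}\label{p.deform}
For a fixed projector $\cS,$ the index $\Ind(\eth_s^{\even},\cR^{\even})$ is
constant under a deformation.
\end{proposition}

\begin{proof}
Along $Y,$ let $N_s\subset\Spn_s$ be the subbundle defined by the
$\dbar$-Neumann condition. Identify the bundles $\Spn_s$ by parallel transport in
$s.$ We use a connection that preserves parity and, along $Y,$ preserves the
degree, the subbundles $N_s$ and the section $1.$ Then $\cN$ and $\gamma$ are
independent of $s.$ So are $W$ and $W_{\cS},$ because $\|\cdot\|_W$ does not
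depend on $j.$

Fix a connection $\nabla$ on $\Spn,$ and write, on the collar,
\[
\eth_s=a_s\nabla_T+P_s,
\]
where $P_s$ differentiates only along $H$ and $\pa_t+Z.$ The coefficient $a_s$ is
obtained by evaluating the symbol on $\zeta=\theta+i\,dt,$ which annihilates
$\cV$ along $Y.$ By~\eqref{e.frame} and~\eqref{e.local} we have
$a_s=-\zeta(L_n)\iota_n$ along $Y,$ in a frame adapted to $(J_s,g_s).$ So $a_su$
vanishes on $Y$ for every $s$ and every $u\in\cN.$ Applying Lemma~\ref{l.W}(c) to
$(a_s-a_{s'})u$ gives
\[
\|(a_s-a_{s'})\nabla_Tu\|\lesssim|s-s'|\,\|u\|_W.
\]
The same bound for $P_s-P_{s'}$ follows from the definition of the norm. Thus
$\eth_s:W_{\cS}\to L^2$ is a norm continuous family, and it consists of Fredholm
operators by Theorem~\ref{t.fred}.
\end{proof}

\begin{theorem}\label{t.AD}
Let $(X,J,g)$ be a strictly pseudoconvex $\spnc$-manifold. If the generalized
Szeg\H o projectors $\cS,\cS'$ define the conditions
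$\cR^{\even},\cR^{\prime\,\even},$ then
\[
\Ind(\eth^{\even},\cR^{\prime\,\even})-\Ind(\eth^{\even},\cR^{\even})
=\Rind(\cS,\cS').
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l.flat} and Proposition~\ref{p.deform} we may assume that $J|_H$ is
the type of $\cS.$ The formula is then~\eqref{e.AD0}.
\end{proof}

\section{The Atiyah-Weinstein conjecture}\label{s.AW}

Let $(X_k,J_k,g_k),$ $k=0,1,$ be strictly pseudoconvex $\spnc$-manifolds, and
$\phi:bX_1\to bX_0$ a contact diffeomorphism that preserves the co-orientations.
We use $\phi$ to identify both boundaries with $Y,$ fix one contact form on $Y,$
and choose a collar satisfying~\eqref{e.collar} in each $X_k.$ By
Lemma~\ref{l.flat} we can deform the two structures until they agree near $Y$
with the same product structure.

Let $\overline{X_1}$ be $X_1$ with the opposite orientation, so that its even and
odd spinors are exchanged. We glue the spinor bundles along $Y$ by Clifford
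multiplication by $dt,$ as in~\cite[Chapter 9]{BBW}. The result is a closed
$\spnc$-manifold
\[
\tX_{01}=X_0\amalg_Y\overline{X_1}.
\]
Its isotopy class does not depend on the choices, because collars are unique up
to isotopy and the strictly pseudoconvex structures along $Y$ that induce the
co-oriented field $H$ form a contractible space. It is the extended double
of~\cite{EpIII}: the cylinder inserted there between the two halves can be
absorbed into the collar of $X_0.$ In the same way we form
$\tX_{11}=X_1\amalg_Y\overline{X_1}.$ The reflection of $\tX_{11}$ exchanges even
and odd spinors, and
\begin{equation}\label{e.double}
\Ind(\eth^{\even}_{\tX_{11}})=0;
\end{equation}
indeed this operator is invertible~\cite[Chapter 9]{BBW}.

\begin{theorem}[Epstein]\label{t.main}
Let $X_0,X_1$ and $\phi$ be as above. Let $\cS_0,\cS_1$ be generalized Szeg\H o
projectors of any types on $bX_0,bX_1,$ defining the conditions
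$\cR_0^{\even},\cR_1^{\even},$ and set $\cS_1'=(\phi^{-1})^*\cS_1\phi^*.$ Then
\begin{equation}\label{e.main}
\Rind(\cS_0,\cS_1')=\Ind(\eth^{\even}_{\tX_{01}})
-\Ind(\eth^{\even}_{X_0},\cR^{\even}_0)+\Ind(\eth^{\even}_{X_1},\cR^{\even}_1).
\end{equation}
\end{theorem}

\begin{proof}
For a projector $\cS$ on $Y,$ let $I_k(\cS)$ be the index of the boundary value
problem that it defines on $X_k.$ By Proposition~\ref{p.deform} these numbers
are not changed by the deformations above. We may therefore assume that the two
structures, and the two Dirac operators, agree on $Y\times[0,3\delta].$ We claim
that
\begin{equation}\label{e.exc}
I_0(\cS)+\Ind(\eth^{\even}_{\tX_{11}})=I_1(\cS)+\Ind(\eth^{\even}_{\tX_{01}}).
\end{equation}

Choose a smooth function $\alpha(t)$ equal to $0$ for $t\leq\delta$ and to
$\pi/2$ for $t\geq2\delta.$ It defines a function on $X_0$ and on $X_1.$ Extended
by zero over $\overline{X_1},$ it also defines a function on $\tX_{01}$ and on
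$\tX_{11}.$ Put $a=\cos\alpha$ and $b=\sin\alpha.$ For spinors $u$ on $X_0$ and
$v$ on $\tX_{11},$ set
\[
U(u,v)=(au-bv,\ bu+av).
\]
The first component is a spinor on $X_1,$ since $au$ is supported in the common
collar and $bv$ in the interior of the first half of $\tX_{11}.$ The second is a
spinor on $\tX_{01},$ since $bu$ is supported in the interior of $X_0$ and $av$
in the union of the collar and $\overline{X_1}.$ The map $U$ has the inverse
$(u',v')\mapsto(au'+bv',\,-bu'+av').$

Near $Y$ the first component of $U(u,v)$ equals $u,$ and away from $Y$ the norm
of $W$ is the $H^1$-norm. Hence, on even spinors, $U$ is an isomorphism
\[
W_{\cS}(X_0)\oplus H^1(\tX_{11})\longrightarrow W_{\cS}(X_1)\oplus H^1(\tX_{01}).
\]
On odd spinors it is an isomorphism of the $L^2$-spaces. The difference
\[
(\eth_{X_1}\oplus\eth_{\tX_{01}})\,U-U\,(\eth_{X_0}\oplus\eth_{\tX_{11}})
\]
consists of Clifford multiplications by $da$ and $db.$ It has order zero, and so
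is compact from $W_{\cS}\oplus H^1$ to $L^2.$ This proves~\eqref{e.exc}.

Theorem~\ref{t.AD} on $X_0,$ followed by~\eqref{e.exc} and~\eqref{e.double}, now
gives
\[
\Rind(\cS_0,\cS_1')=I_0(\cS_1')-I_0(\cS_0)
=\Ind(\eth^{\even}_{\tX_{01}})+I_1(\cS_1')-I_0(\cS_0).
\]
Under our identification of the boundaries $\cS_1'$ is $\cS_1,$ so this
is~\eqref{e.main}.
\end{proof}

\begin{remark}
If $n=1,$ then $H=0$ and the boundary conditions are elliptic. The Fredholm
property, deformation invariance and the Agranovich-Dynin formula are then
classical, see~\cite{BBW}. The proof just given applies with $H^1$ in place of
$W.$
\end{remark}

\section{Vector Bundle Coefficients}\label{s.bundle}

Let $E\to X$ be a Hermitian vector bundle, and twist $\eth$ by $E.$ A generalized
Szeg\H o projector now acts on sections of $E|_Y,$ and its symbol is that of
Definition~\ref{d.szego} tensored with $\Id_E.$ Identify $E$ over the collar with
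the pullback of $E|_Y,$ and define $Z=-i\nabla_T,$ $\pa_b$ and $\dbarb$ by a
Hermitian connection on $E|_Y.$ In a local frame these operators, and $\eth,$
differ from the untwisted ones by terms of order zero. Such terms change no
principal symbol, have a bounded commutator with $\cS,$ and are absorbed by the
errors in~\eqref{e.tang} and~\eqref{e.MK}. All the proofs therefore apply as
written.

In particular, let $E_k\to X_k$ be Hermitian bundles whose restrictions to the
boundaries are identified by an isomorphism covering $\phi.$ We deform the
metrics and connections so that they agree near $Y,$ and obtain a bundle over
$\tX_{01}.$ Then~\eqref{e.main} holds for the twisted operators, with $\cS_1'$
defined by the isomorphism. This is the version of the theorem with coefficients
given in~\cite{EpIII}.

\section{Complex Manifolds}\label{s.complex}

Let $X$ be a connected, compact complex manifold with nonempty, strictly
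pseudoconvex boundary. Its classical Szeg\H o projector $\cS$ is the orthogonal
projection onto the boundary values of the Hardy space of holomorphic functions.
It is a generalized Szeg\H o projector, see~\cite{BG,EM}.
Formula~\eqref{e.indK} quickly recovers the evaluation of the boundary terms
found in~\cite{EpI}.

\begin{corollary}
For the classical Szeg\H o projector,
\[
\Ind(\eth^{\even},\cR^{\even})=\chi'_{\cO}(X):=\sum_{q=1}^n(-1)^q\dim H^{0,q}(X).
\]
Hence, for two such manifolds and their classical projectors,
\[
\Rind(\cS_0,\cS_1')=\Ind(\eth^{\even}_{\tX_{01}})-\chi'_{\cO}(X_0)+\chi'_{\cO}(X_1).
\]
If both are Stein, the last two terms vanish.
\end{corollary}

\begin{proof}
We may take $\eth=\dbar+\dbar^*.$ Since $\dbar^2=0,$ for $u\in\cN$ we have
\[
\|\eth u\|^2=\sum_q\big(\|\dbar u^q\|^2+\|\dbar^*u^q\|^2\big).
\]
By Kohn's theorem~\cite{FK}, for $q>0$ the space $\cH^q$ of $L^2$-harmonic
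$(0,q)$-forms for the $\dbar$-Neumann problem lies in $\cN$ and is isomorphic to
$H^{0,q}(X).$ So $K$ is the sum of the $\cH^q$ with $q>0$ even and of the space
$K^0$ of holomorphic functions in $W.$ By Lemma~\ref{l.ws}, the cokernel of
$\eth$ on $W$ is the sum of the $\cH^q$ with $q$ odd.

Lemma~\ref{l.W}(a) shows that $K^0$ lies in the Hardy space and that $\gamma$ is
the boundary value map. Hence $\cS\gamma=\gamma$ on $K^0,$ and this map is
injective. Its range is closed, because $\cS\gamma|_K$ is Fredholm. The range
also contains the dense subspace $\cS\,\CI(Y),$ whose elements extend to
holomorphic functions that are smooth up to $Y.$ Thus
$\cS\gamma:K^0\to\range\cS$ is bijective, and~\eqref{e.indK} gives the result.
\end{proof}

\section{Appendix: Two Standard Lemmas}

The first lemma is the identity of weak and strong extensions for a local
boundary condition, which goes back to Friedrichs~\cite{Friedrichs} and to Lax
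and Phillips~\cite{LP}.

\begin{lemma}\label{l.ws}
Let $v\in L^2(X;\Spn^{\odd})$ and $f\in L^2(X;\Spn^{\even})$ satisfy
$\langle\eth u,v\rangle=\langle u,f\rangle$ for all $u\in\cN^{\even}.$ Then there
are $v_m\in\cN^{\odd}$ with $v_m\to v$ and $\eth v_m\to f$ in $L^2.$
\end{lemma}

\begin{proof}
The hypothesis implies that $\eth v=f$ in the interior. It is preserved, with a
different $f,$ when $v$ is multiplied by a smooth function. By interior
regularity we may thus suppose that $v$ is supported in a boundary chart with
coordinates $(y,t)$ and a frame as in Section~\ref{s.basic}. There
$\eth=\sigma(\pa_t+P),$ where $\sigma$ is an invertible matrix function and $P$
differentiates only in $y.$ It follows that $v$ is continuous in $t$ with values
in $H^{-1}_y,$ and that~\eqref{e.green} holds with $w=v.$

Along $Y$ the map $\nu$ is a combination of $\epsilon_n$ and $\iota_n,$ and it
carries $\ker\iota_n$ onto its orthogonal complement. The hypothesis therefore
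says that $\iota_nv=0$ on $Y.$ Let $v_\epsilon$ be obtained by mollifying the
components of $v$ in $y.$ Then $\iota_nv_\epsilon=0$ on $Y$ and $v_\epsilon\to v$
in $L^2.$ By Friedrichs' commutator lemma,
$(\pa_t+P)v_\epsilon\to(\pa_t+P)v$ in $L^2.$ In particular
$\pa_tv_\epsilon\in L^2,$ so $v_\epsilon\in H^1.$ Finally, approximate
$v_\epsilon$ in $H^1$ by smooth spinors, using functions that vanish on $Y$ for
the components that contain $\bar\omega^n.$
\end{proof}

\begin{lemma}\label{l.pair}
Let $P:F\to F_1$ and $Q:F\to F_2$ be bounded operators between Hilbert spaces.
Then $(P,Q):F\to F_1\oplus F_2$ is Fredholm if and only if the range of $P$ has
finite codimension and $Q:\ker P\to F_2$ is Fredholm. In that case
\[
\Ind(P,Q)=\Ind(Q|_{\ker P})-\dim\coker P.
\]
\end{lemma}

\begin{proof}
The operators $(P,Q)$ and $Q|_{\ker P}$ have the same null space. Their algebraic
cokernels are related by the exact sequence
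\[
0\longrightarrow F_2/Q(\ker P)\longrightarrow\coker(P,Q)
\longrightarrow\coker P\longrightarrow0.
\]
A bounded operator whose range has finite codimension has closed range, so the
lemma follows.
\end{proof}

\end{document}
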